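\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\tg}{\widetilde{g}}
\newcommand{\tn}{\widetilde{\nabla}}

\title[A short proof of Kumura's growth estimate]
{A short proof of Kumura's growth estimate and the absence of eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive Kumura's growth estimate for solutions to the eigenvalue equation
on an end directly from one monotone energy. The argument needs neither
a priori decay estimates nor unique continuation.
\end{abstract}

\maketitle

\section{Introduction}

For the Laplace-Beltrami operator $\Delta$ of a noncompact complete
Riemannian manifold, the geometry of a single end can rule out all
eigenvalues. The classical way to see this, due to Rellich \cite{R} and Kato
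\cite{Kato} in Euclidean space, is to bound solutions of
$\Delta u+\lambda u=0$ from below at infinity. Kumura \cite{K2} obtained such
a bound for a class of ends which includes those with suitably pinched,
quadratically decaying radial curvature. Our aim is to give a short proof of
his theorem.

We first recall the earlier proofs. Kumura assumes that the bound fails. With
a different weight at each stage, he shows that $u$ decays faster than any
power, then that it decays exponentially, and then that it vanishes near
infinity; unique continuation finishes the argument. Ito and Skibsted
\cite{IS} exclude $L^2$-eigenfunctions in a more general setting by commutator
estimates, first proving super-exponential decay and then ruling it out.
Liu \cite{L1} adapts Kato's argument, which uses two energies, unique
continuation and a case distinction. This requires $a>1+\delta$ in the
notation below, and so does not cover Kumura's theorem. In \cite{L2} Liu
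recovers the whole theorem and removes its hypothesis on the Ricci curvature.
There the positivity of the energy is proved by contradiction, passing through
decay like $e^{-c\sqrt r}$, decay like $e^{-cr}$, and vanishing. We shall
replace all these stages by one differential inequality, applied once.

To state the results, let $(M,g)$ be a connected noncompact complete
Riemannian manifold of dimension $n\ge2$, and let $U\subset M$ be open.
Following \cite{K2}, we call $E=M-\overline U$ an {\it end with radial
coordinates} if $\partial U$ is a compact connected smooth hypersurface whose
outward normal exponential map is a diffeomorphism onto $E$. On $E$ we put
$r={\rm dist}(U,*)$ and use the following notation:
\begin{align*}
 & S(t)=\{x\in E\mid r(x)=t\},\qquad B(s,t)=\{x\in E\mid s<r(x)<t\};\\
 & \tg=g-dr\otimes dr,\qquad v'=\partial v/\partial r,\qquad
   \tn v=\nabla v-v'\,\nabla r;\\
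 & dA=\text{the induced measure on }S(t);\\
 & K_{\rm rad.}=\text{the sectional curvature of the planes containing }
   \nabla r;\\
 & \sigma(-\Delta),\ \sigma_{\rm p}(-\Delta)
   =\text{the spectrum and the point spectrum of $-\Delta$ on }L^2(M).
\end{align*}

\begin{thm}
Let $E$ be an end with radial coordinates. Suppose that, for some $r_0>0$,
\begin{align}
  \frac ar\,\tg\le\nabla dr\le\frac br\,\tg
  \qquad\text{on }B(r_0,\infty),\tag{$*_1$}
\end{align}
where the constants $a$ and $b$ satisfy
\begin{align}
  0<a\le b<\frac{n+1}{n-1}\,a.\tag{$*_2$}
\end{align}
Put $\delta=\frac{n-1}{2}(b-a)$. If $\lambda>0$ and $u\not\equiv0$ solves
$\Delta u+\lambda u=0$ on $B(r_0,\infty)$, then
\begin{align*}
  \lim_{t\to\infty}t^{\gamma}\int_{S(t)}\bigl\{|u'|^2+|u|^2\bigr\}\,dA=\infty
  \qquad\text{for every }\gamma>\delta.
\end{align*}
\end{thm}

\begin{thm}
If $M$ has an end with radial coordinates satisfying $(*_1)$, $(*_2)$ and
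$\delta<1$, then $\sigma(-\Delta)=[0,\infty)$ and
$\sigma_{\rm p}(-\Delta)=\emptyset$.
\end{thm}

As in \cite{K2}, a comparison argument converts these into statements about
curvature.

\begin{thm}
Theorems $1.1$ and $1.2$ remain true when $(*_1)$ is replaced by
\begin{align}
  \frac{b(1-b)}{r^2}\le K_{\rm rad.}\le\frac{a(1-a)}{r^2}
  \qquad\text{on }B(r_0,\infty),\tag{$*_3$}
\end{align}
together with the following conditions on $TS(r_0)$:
\begin{align}
  \nabla dr>0;\qquad
  \nabla dr\ge\frac a{r_0}\,\tg\ \text{ if }a<1;\qquad
  \nabla dr\le\frac b{r_0}\,\tg\ \text{ if }b<1.\tag{$*_4$}
\end{align}
\end{thm}

These statements contain Theorems 1.1--1.4 of \cite{K2}. Kumura's versions of
the first two also assume ${\rm Ric}(\nabla r,\nabla r)\ge-o(1/r)$, and his
growth estimate asserts that the lower limit is nonzero. The forms given above
are Liu's \cite[Corollaries 1.3 and 1.4]{L2}.

Our method belongs to the Rellich--Kato tradition. The energy of $e^{\rho}u$
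used below is a variant of the boundary term in \cite[Proposition 3.2]{K2},
arranged as in \cite{L1,L2} so that $\Delta r$ is never differentiated.
Spherical energies with Carleman weights also occur in the resolvent estimates
of Cardoso and Vodev \cite{CV} and Datchev \cite{D}, and weights which are
constant near infinity are familiar in that subject \cite{D,S,V}. What we add
is the observation that one weight of this kind, with
\[
  \rho'(r)=\varepsilon\sqrt\lambda\,\max\{\log(T/r),0\},
\]
proves all of Theorem 1.1. Since $|r\rho''|$ is small, the energy is monotone.
Since $\rho'$ is large on a given level hypersurface when $T$ is large, the
energy is positive there. Since $\rho'=0$ for $r\ge T$, it is eventually the
energy of $u$ itself.

\section{The geometry of the level hypersurfaces}

In this section we record the geometric input. Put
\[
  h=r\Delta r,\qquad c=\frac{n-1}{2}(a+b).
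\]
The lower bound in $(*_1)$, the trace of $(*_1)$, and $(*_2)$ give,
respectively,
\begin{align}\label{geom}
  r\,(\nabla dr)(\nabla v,\nabla v)\ge a|\tn v|^2,\qquad
  |h-c|\le\delta,\qquad \delta<a
\end{align}
on $B(r_0,\infty)$, for any real function $v$. Nothing more is needed for
Theorems 1.1 and 1.2.

For Theorem 1.3 we quote the standard comparison theorem for the Riccati
equation of the shape operator (see \cite{EH}).

\begin{prop}\label{comp}
Let $y$ be a smooth function on $[r_0,\infty)$. If $\nabla dr\ge y(r_0)\tg$ on
$S(r_0)$ and $K_{\rm rad.}\le-y'-y^2$ on $B(r_0,\infty)$, then
$\nabla dr\ge y(r)\tg$ on $B(r_0,\infty)$. The same holds with all three
inequalities reversed.
\end{prop}

\section{Analytic identities}

We shall use the identities of Green and Rellich in the following form.

\begin{lem}\label{id}
Let $v$ and $q$ be smooth real functions near $S(r)$, and put
$f=\Delta v+qv$ and $L=|\nabla v|^2-qv^2$. Then
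\begin{align*}
 &\frac d{dr}\int_{S(r)}vv'\,dA=\int_{S(r)}\{L+vf\}\,dA,\\
 &\frac d{dr}\int_{S(r)}\bigl\{(v')^2+qv^2-|\tn v|^2\bigr\}\,dA\\
 &\qquad=\int_{S(r)}\bigl\{2(\nabla dr)(\nabla v,\nabla v)-L\,\Delta r
   +2v'f+q'v^2\bigr\}\,dA .
\end{align*}
\end{lem}

\begin{proof}
The divergence theorem gives
$\frac d{dr}\int_{S(r)}\langle X,\nabla r\rangle\,dA
=\int_{S(r)}{\rm div}X\,dA$ for any vector field $X$. Take $X=v\nabla v$ for
the first identity. For the second, take $X=2v'\nabla v-L\nabla r$ and use
\[
  2\langle\nabla(v'),\nabla v\rangle
  =\bigl(|\nabla v|^2\bigr)'+2(\nabla dr)(\nabla v,\nabla v).\qedhere
\]
\end{proof}

\section{Monotonicity of the energy}

In this section we assume $(*_1)$ and $(*_2)$, and $u$ is a real solution of
$\Delta u+\lambda u=0$ on $B(r_0,\infty)$ with $\lambda>0$. For a real
function $\rho=\rho(r)$, set
\[
  v=e^{\rho}u,\qquad p=\rho',\qquad q=\lambda+p^2,\qquad W=(v')^2+qv^2,
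\]
and define the energy
\[
  F(r)=\int_{S(r)}\Bigl\{W-|\tn v|^2+\frac cr\,vv'\Bigr\}\,dA .
\]

\begin{prop}\label{mono}
Let $\delta<\gamma<a$ and $\varepsilon=(\gamma-\delta)/4$. On any open
subinterval of $(r_0,\infty)$ where $\rho$ is smooth, $p\ge0$ and
$|rp'|\le\varepsilon\sqrt\lambda$, we have
\[
  rF'+\gamma F\ge\Bigl(\varepsilon-\frac{C}{r\sqrt q}\Bigr)\int_{S(r)}W\,dA,
\]
where $C=\frac14\delta^2+\varepsilon c+\frac12c|\gamma-1|$ does not depend on
$\rho$.
\end{prop}

\begin{proof}
In terms of $v$, the equation for $u$ reads
\[
  f:=\Delta v+qv=\frac pr\,(2rv'+hv)+p'v .
\]
Since $q'=2pp'$, Lemma \ref{id} yields
\begin{align}\label{main}
  rF'+\gamma F=\int_{S(r)}(I_1+I_2+I_3+I_4)\,dA,
\end{align}
where
\begin{align*}
 I_1&=\gamma\bigl(W-|\tn v|^2\bigr)+(c-h)L
      +2r(\nabla dr)(\nabla v,\nabla v),\\
 I_2&=\frac pr\,(2rv'+cv)(2rv'+hv),\\
 I_3&=rp'\Bigl(2vv'+2pv^2+\frac cr\,v^2\Bigr),\\
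 I_4&=\frac{c(\gamma-1)}{r}\,vv' .
\end{align*}
By \eqref{geom} and $|L|\le W+|\tn v|^2$,
\begin{align}\label{I1}
  I_1\ge(\gamma-\delta)W+(2a-\gamma-\delta)|\tn v|^2,
\end{align}
so that $I_1\ge4\varepsilon W$. For the other terms, note that $2|vv'|$ and
$pv^2$ are at most $W/\sqrt q$, and that $v^2\le W/q$. Using
$xy\ge-\frac14(x-y)^2$ in $I_2$ and $|rp'|\le\varepsilon\sqrt q$ in $I_3$,
we get
\[
  I_2\ge-\frac{\delta^2}{4r\sqrt q}\,W,\qquad
  I_3\ge-\Bigl(3\varepsilon+\frac{\varepsilon c}{r\sqrt q}\Bigr)W,\qquad
  I_4\ge-\frac{c|\gamma-1|}{2r\sqrt q}\,W .
\]
The sum of the four bounds is the assertion.
\end{proof}

\section{Growth at infinity and absence of eigenvalues}

\begin{proof}[Proof of Theorem $1.1$]
Passing to the real or imaginary part, we may assume that $u$ is real. It
suffices to show that the lower limit is positive for each
$\gamma\in(\delta,a)$, because the limit is then infinite for every larger
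exponent. Fix such a $\gamma$, and fix $s>r_0$ with $u\not\equiv0$ on $S(s)$.
With $\varepsilon$ as in Proposition \ref{mono} and $T>s$, take
\[
  p(r)=\varepsilon\sqrt\lambda\,\max\{\log(T/r),0\},\qquad
  \rho(r)=-\int_r^\infty p(\tau)\,d\tau .
\]
Then $F$ is continuous, Proposition \ref{mono} applies on both sides of $T$,
and $v=u$ for $r\ge T$.

We have $r\sqrt q\ge s\varepsilon\sqrt\lambda\log\sqrt T$ for
$s\le r\le\sqrt T$, and $r\sqrt q\ge\sqrt{\lambda T}$ for $r\ge\sqrt T$.
Hence, if $T$ is large, $r\sqrt q\ge C/\varepsilon$ on all of $[s,\infty)$,
and $r^\gamma F(r)$ is nondecreasing there. Moreover, with $k=p(s)$,
\[
  e^{-2\rho(s)}F(s)=\int_{S(s)}\Bigl\{(u'+ku)^2+(\lambda+k^2)u^2-|\tn u|^2
  +\frac cs\,u(u'+ku)\Bigr\}\,dA .
\]
This is a quadratic polynomial in $k$ whose coefficients do not depend on
$T$, the leading one being $2\int_{S(s)}u^2\,dA>0$. As $k\to\infty$ when
$T\to\infty$, we also have $F(s)>0$ for large $T$. Fix a $T$ with both
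properties. Then, for all $t\ge T$,
\begin{align}\label{end}
  0<s^\gamma F(s)\le t^\gamma F(t)
  \le\Bigl(1+\lambda+\frac cT\Bigr)\,t^\gamma
  \int_{S(t)}\bigl\{(u')^2+u^2\bigr\}\,dA,
\end{align}
which proves the theorem.
\end{proof}

The other two theorems follow by the usual arguments. They involve regions
where $(*_1)$ is not assumed, so here we do need Aronszajn's unique
continuation theorem \cite{A}: a solution of $\Delta u+\lambda u=0$ on a
connected Riemannian manifold which vanishes on a nonempty open set vanishes
identically.

\begin{proof}[Proof of Theorem $1.2$]
For $t>r_0$, the area $A(t)$ of $S(t)$ satisfies
$A'(t)=\int_{S(t)}\Delta r\,dA$, so $0\le tA'(t)\le(n-1)bA(t)$. Therefore
\begin{align}\label{area}
  A(t)\le A(r)\le2^{(n-1)b}A(t)\qquad\text{for }r_0<t\le r\le2t .
\end{align}

Suppose that $u$ is an $L^2$-eigenfunction with eigenvalue $\lambda\ge0$.
Then $\|\nabla u\|^2=\lambda\|u\|^2<\infty$. If $\lambda=0$, then $u$ is a
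nonzero constant, which is impossible because $M$ has infinite volume. If
$\lambda>0$, then $u\not\equiv0$ on $B(r_0,\infty)$ by unique continuation.
Theorem 1.1 with $\gamma=1$ gives
$\int_{S(t)}\{|u'|^2+|u|^2\}\,dA\ge1/t$ for large $t$, and integration in $t$
contradicts $u,\nabla u\in L^2$. Thus $\sigma_{\rm p}(-\Delta)=\emptyset$.

The statement on $\sigma(-\Delta)$ is a case of \cite{K1}, and can be checked
directly. Given $\lambda\ge0$, take $0\not\equiv\chi\in C_0^\infty((1,2))$ and
put $\phi_t=\chi(r/t)e^{i\sqrt\lambda\,r}$. The function
$(\Delta+\lambda)\phi_t=\phi_t''+\lambda\phi_t+(\Delta r)\phi_t'$ is supported
in $B(t,2t)$ and is uniformly $O(1/t)$. By \eqref{area},
$\|(\Delta+\lambda)\phi_t\|/\|\phi_t\|=O(1/t)$ as $t\to\infty$, so
$\lambda\in\sigma(-\Delta)$. Since $-\Delta\ge0$, we conclude that
$\sigma(-\Delta)=[0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem $1.3$]
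The function $y=\alpha/(r+d)$ satisfies $-y'-y^2=\alpha(1-\alpha)/(r+d)^2$.
Hence $(*_3)$, $(*_4)$ and Proposition \ref{comp} give
\[
  \frac a{r+d_1}\,\tg\le\nabla dr\le\frac b{r-d_2}\,\tg
  \qquad\text{on }B(r_0,\infty).
\]
Here $d_1=0$ if $a<1$, and $d_1>0$ is large if $a\ge1$; likewise $d_2=0$ if
$b<1$, and $d_2\in(0,r_0)$ is close to $r_0$ if $b\ge1$. So for every small
$\eta>0$, condition $(*_1)$ holds on some $B(r_1,\infty)$ with $a-\eta$ and
$b+\eta$ in place of $a$ and $b$. For small $\eta$ this change preserves
$(*_2)$ and the strict inequality $\gamma>\delta$ (respectively $\delta<1$).
A nontrivial solution on $B(r_0,\infty)$ is nontrivial on $B(r_1,\infty)$ by
unique continuation. Theorems 1.1 and 1.2 now apply.
\end{proof}

\section{Remarks}

The proof of Theorem 1.1 uses the geometry only through \eqref{geom}. As in
\cite{L2}, the upper bound for $\nabla dr$ therefore matters only through its
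trace.

The same energy also reaches the endpoint $\gamma=\delta$, which is excluded
in the statements of \cite{K2,L2}. Under the assumptions of Theorem 1.1,
\begin{align}\label{endpoint}
  \liminf_{t\to\infty}t^{\delta}\int_{S(t)}\bigl\{|u'|^2+|u|^2\bigr\}\,dA>0 .
\end{align}
To see this, keep the weight chosen in Section 5, so that $p=0$ and $F>0$ for
$r>T$. Formulas \eqref{main} and \eqref{I1} are valid for every real $\gamma$.
With $\gamma=\delta$ and $C_1=c|\delta-1|/(2\sqrt\lambda)$ they give
\[
  rF'+\delta F\ge\int_{S(r)}
  \Bigl\{2(a-\delta)|\tn u|^2-\frac{C_1}{r}\,W\Bigr\}\,dA\qquad(r>T).
\]
For large $r$ we have $c|uu'|/r\le W/2$, and hence
$\int_{S(r)}W\,dA\le2F+2\int_{S(r)}|\tn u|^2\,dA$. Since $a>\delta$, it
follows that $rF'+\delta F\ge-2C_1F/r$ for large $r$. The positive function
$r^\delta e^{-2C_1/r}F(r)$ is thus eventually nondecreasing, and the upper
bound for $F$ in \eqref{end} gives \eqref{endpoint}. Consequently Theorem 1.2
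holds for $\delta=1$ as well.

\end{document}
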